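\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\C{\mathbf{C}}
\def\CP{\mathbf{CP}}
\def\L{\mathbf{L}}
\def\Lame{\mathrm{Lame}}
\title{Stieltjes equations and the moduli space\\ for Lam\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Eremenko, Gabrielov, Mondello
and Panov which describes the components, orbifold points, punctures and
Euler characteristics of the moduli space for Lam\'e functions.
We differentiate the equations of Stieltjes for the zeros of a Lam\'e
function, and conclude that the spectral curves are non-singular plane
curves. The theorem then follows from the genus--degree formula.
No flat geometry is needed.
\end{abstract}

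\section{Introduction}
\subsection{Statement of main results}

Let $m\geq0$ be an integer, and let
$$4P(x)=4x^3-g_2x-g_3=4(x-e_1)(x-e_2)(x-e_3),\quad
\Delta:=g_2^3-27g_3^2\neq0.$$
On the elliptic curve $u^2=4P(x)$, the {\em Lam\'e equation} with accessory
parameter $\lambda$ reads
\begin{equation}\label{lame}
4Pw''+2P'w'=\left(m(m+1)x+\lambda\right)w.
\end{equation}
Its solutions $w\not\equiv0$ with $w^2\in\C[x]$ are the {\em Lam\'e functions}.
Rescaling of $x$ acts on the parameters by
\begin{equation}\label{scaling}
(\lambda,g_2,g_3)\mapsto(t\lambda,t^2g_2,t^3g_3),\quad t\in\C^*,
\end{equation}
and $\Lame_m$ denotes the quotient of the set $\{\Delta\neq0\}\subset\C^3$ by
this action. The equations which possess a Lam\'e function form an algebraic
curve in $\Lame_m$. Its normalization $\L_m$ is the {\em moduli space for
Lam\'e functions}, and the invariant $J=g_2^3/\Delta$ gives the
{\em forgetful map} $\pi:\L_m\to\C_J$.

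The classical theory of these functions can be found in \cite[Ch.~23]{WW},
and a modern account in \cite{Maier}. The topology of $\L_m$ was found
by Eremenko, Gabrielov, Mondello and Panov \cite{EGMP}, who parametrized
$\L_m$ by singular flat triangles. Later $\L_m$ was included in a general
theory of differentials without residues: Lee \cite{Lee} classified the
components of their strata, and Lee and Tahar \cite{LT} computed
Euler characteristics in genus one. These works rely on
flat geometry and on the multi-scale compactification.
Our purpose is to obtain the theorem of \cite{EGMP} directly from
equation (\ref{lame}).

The statement uses orbifolds. Here an orbifold is a compact Riemann surface
$Y$ whose points have {\em orders} $\nu(z)\in\{1,2,\ldots,\infty\}$, all but
finitely many equal to $1$; the points of infinite order are the punctures. One puts
$$\chi^O=\chi(Y)-\sum_{z\in Y}\left(1-1/\nu(z)\right),$$
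and calls a non-constant holomorphic map $f$ an {\em orbifold map} if
$\nu(z)\deg_zf$ is always a multiple of $\nu(f(z))$. On $\C_J$ the
non-trivial orders are $\nu(0)=3$, $\nu(1)=2$ and $\nu(\infty)=\infty$.
The natural order of a point of $\L_m$ is the order of the stabilizer of
$(\lambda,g_2,g_3)$ under (\ref{scaling}). Set
$$d_m^I=\left\{\begin{array}{ll}m/2+1,&m\mbox{ even},\\
(m-1)/2,&m\mbox{ odd},\end{array}\right.\qquad d_m^{II}=3\lceil m/2\rceil.$$
Let $\epsilon_0=0$ for $m\equiv1\pmod 3$, let $\epsilon_1=0$ for
$m\equiv1,2\pmod 4$, and let these numbers be $1$ in the remaining cases.
Thus $\epsilon_0=0$ means that $3$ divides $d_m^I$, and $\epsilon_1=0$ means
that $2$ divides $d_m^I$.

\begin{theorem}[{\cite[Thm.~1.1]{EGMP}}]\label{theorem1}
For $m\geq2$ the Riemann surface $\L_m$ has exactly two connected components,
$\L_m^I$ and $\L_m^{II}$. The surfaces $\L_0=\L_0^I$ and $\L_1=\L_1^{II}$ are
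connected. Moreover:

{\rm(a)} $\L_m^I$ has $d_m^I$ punctures, and $\L_m^{II}$ has $2d_m^{II}/3$.

{\rm(b)} $\chi^O(\L_m^I)=-(d_m^I)^2/6$ and $\chi^O(\L_m^{II})=-(d_m^{II})^2/18$.

{\rm(c)} On $\L_m^K$, $K\in\{I,II\}$, the forgetful map is an orbifold map of
degree $d_m^K$.

{\rm(d)} The orbifold points of $\L_m$ are $\epsilon_0$ points of order $3$,
lying on $\L_m^I$, and a single point of order $2$, lying on $\L_m^I$ if
$\epsilon_1=1$ and on $\L_m^{II}$ if $\epsilon_1=0$.
\end{theorem}

{\bf Remark.} The genera are determined by (a), (b) and (d):
$$g(\L_m^I)=1+\frac{(d_m^I)^2}{12}-\frac{d_m^I}{2}
-\frac{4\epsilon_0+3\epsilon_1}{12},$$
$$g(\L_m^{II})=1+\frac{(d_m^{II})^2}{36}-\frac{d_m^{II}}{3}
-\frac{1-\epsilon_1}{4}.$$

We deduce Theorem~\ref{theorem1} from a statement about plane curves.
Call $k=(k_1,k_2,k_3)\in\{0,1\}^3$ a {\em type} if
$$n=(m-|k|)/2,\quad\mbox{where}\quad|k|=k_1+k_2+k_3,$$
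is a non-negative integer. A Lam\'e function of type $k$ is one of the form
\begin{equation}\label{type}
w=Q(x)\prod_{j=1}^3(x-e_j)^{k_j/2},\quad Q\in\C[x],\quad\deg Q=n.
\end{equation}
We always take $e=(e_1,e_2,e_3)$ with $e_1+e_2+e_3=0$, so that $(\lambda:e)$
is a point of a projective plane $\Pi$. In Section~\ref{spectral} we
construct a homogeneous polynomial $F_k(\lambda,e)$ of degree $n+1$
whose vanishing expresses the existence of a Lam\'e function of type $k$.

\begin{theorem}\label{theorem2}
The gradient of $F_k$ is different from zero at all points of the curve
$C_k=\{F_k=0\}\subset\Pi$. This curve meets each of the three lines
$e_i=e_j$ at $n+1$ distinct points, and avoids their common point $e=0$.
\end{theorem}

\subsection{Description of the method}

Up to a linear change of coordinates, the $C_k$ are the curves of
\cite[Thm.~1.2]{EGMP}. In that paper their non-singularity is a consequence of
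Theorem~\ref{theorem1}. The authors point out that the implication can be
reversed, and we follow this suggestion. What has to be supplied is an
independent proof of non-singularity. This is Proposition~\ref{key},
the one new step in the argument.

Its idea is as follows. The zeros of $Q$ satisfy a system of equations due to
Stieltjes \cite{St}, whose Jacobian matrix is symmetric. At a singular point of
$C_k$, the system could be differentiated both in $\lambda$ and in $e$.
The symmetry then gives a linear relation between the values at $e_1,e_2,e_3$
of one rational function. But these three values can be read off from the
differential equation, and they violate the relation.

The symmetry itself is classical: the Jacobian is the Hessian of Stieltjes'
logarithmic energy, which is called the master function in the theory of the Bethe
ansatz \cite{MTV}. The rank of a related Jacobian, on a fixed torus, is studied in
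\cite{CLW} and \cite[Sect.~3]{CWW}. The material of Section~\ref{spectral}
is also known: see \cite[Ch.~23]{WW} for the first two lemmas and
\cite[Sect.~8]{EGMP} for the triangular matrix in the third. We include the proofs.

Besides the Riemann--Hurwitz formula, we use one standard fact
\cite[Chs.~3,~4]{K}, which combines B\'ezout's theorem with the genus--degree
formula: {\em if the gradient of a homogeneous polynomial of degree $d\geq1$ vanishes
nowhere on its zero set in $\CP^2$, then this zero set is a connected compact
Riemann surface of genus $(d-1)(d-2)/2$.}

Section~\ref{spectral} introduces the polynomials $F_k$.
Theorem~\ref{theorem2} is proved in Section~\ref{nons}. In
Section~\ref{quotient} we divide by the permutations of the $e_j$ and obtain
Theorem~\ref{theorem1}.

\section{Lam\'e functions and spectral polynomials}\label{spectral}

\begin{lemma}\label{unique}
Equation (\ref{lame}) has at most one Lam\'e function, up to a constant
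factor. This function has the form (\ref{type}) for exactly one type $k$.
\end{lemma}

{\em Proof.} If a series $x^s(c_0+c_1/x+\ldots)$ with $c_0\neq0$ satisfies
(\ref{lame}), then the leading terms give $2s(2s+1)=m(m+1)$, so $2s$ is $m$ or
$-m-1$. For a Lam\'e function $2s=\deg w^2\geq0$, hence $\deg w^2=m$.
Take two Lam\'e functions with $c_0=1$. Their difference, if not zero, is a
solution with $2s<m$ and $2s\equiv m\pmod2$, which is impossible.

Solutions are holomorphic away from the $e_j$, so the other zeros of $w^2$ have
even multiplicities. This gives (\ref{type}), where $k_j$ must be the
parity of the multiplicity of $w^2$ at $e_j$.\hfill$\Box$
\vspace{.1in}

Fix a type $k$, and put
$$\rho_j=k_j+\frac12,\qquad\rho=\rho_1+\rho_2+\rho_3,\qquad
R(x)=P(x)\sum_{j=1}^3\frac{\rho_j}{x-e_j}.$$
Substitution of (\ref{type}) turns (\ref{lame}) into $TQ=\lambda Q$, where
\begin{equation}\label{T}
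TQ=4PQ''+4RQ'-\left(4n(n-1+\rho)x+c\right)Q
\end{equation}
and $c=(k_2+k_3)^2e_1+(k_1+k_3)^2e_2+(k_1+k_2)^2e_3$.
Indeed, the product $\phi$ in (\ref{type}) satisfies
$4P\phi''+2P'\phi'=(|k|(|k|+1)x-c)\phi$, and
$m(m+1)-|k|(|k|+1)=4n(n-1+\rho)$.

The coefficients of $T$ are polynomials in $x$ and $e$, so from now on the
$e_j$ are allowed to coincide. We have
\begin{equation}\label{tau}
Tx^s=\tau_sx^{s+1}+\ldots,\qquad\tau_s=4(s-n)(s+n-1+\rho),
\end{equation}
where the coefficient of $x^{s+1-r}$ is homogeneous of degree $r$ in $e$.
Since $\tau_n=0$, the operator $T$ acts on the polynomials of degree at most
$n$. Since $\tau_s\neq0$ for $0\leq s<n$, all its eigenvectors in this space
have degree exactly $n$.

\begin{lemma}\label{lemmaF}
For every $(\lambda,e)$ there is exactly one monic polynomial $Q$ of degree $n$
for which
\begin{equation}\label{F}
(T-\lambda)Q=F_k(\lambda,e)
\end{equation}
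does not depend on $x$. The coefficients of $Q$ are polynomials in
$(\lambda,e)$. The function $F_k$ is a homogeneous polynomial of degree $n+1$,
with non-zero coefficient of $\lambda^{n+1}$.
\end{lemma}

{\em Proof.} Write $Q=x^n+q_1x^{n-1}+\ldots+q_n$ and $q_0=1$. For $0\leq i\leq n$,
the coefficient of $x^{n-i}$ in $(T-\lambda)Q$ is
$$\tau_{n-i-1}q_{i+1}-\lambda q_i+\sum_{s=0}^if_{i,s}(e)q_s,$$
where $f_{i,s}$ is homogeneous of degree $i+1-s$, and the first term is absent
for $i=n$. Equating these to zero for $i=0,\ldots,n-1$ determines
$q_1,\ldots,q_n$ in turn. By induction, $q_i$ is homogeneous of degree $i$ and
contains $\lambda^i$. The expression with $i=n$ is $F_k$.\hfill$\Box$
\vspace{.1in}

So $F_k(\lambda,e)=0$ exactly when $\lambda$ is an eigenvalue of $T$ on the
polynomials of degree at most $n$. For distinct $e_j$, this is the condition
that (\ref{lame}) has a Lam\'e function of type $k$. Note also that $T$, and
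hence $F_k$, is unchanged when one permutation is applied to both $k$ and $e$.

\begin{lemma}\label{lines}
If $e\neq0$ and two of the $e_j$ are equal, then $F_k(\cdot,e)$ has $n+1$
distinct roots.
\end{lemma}

{\em Proof.} Let $e_1=e_2$, say. Put $y=x-e_1$ and $\delta=e_3-e_1\neq0$. Then
$P=y^3-\delta y^2$ and $R=\rho y^2-(\rho_1+\rho_2)\delta y$, so
$$Ty^s=\tau_sy^{s+1}+\left(\lambda_0-4\delta s(s-1+\rho_1+\rho_2)\right)y^s,$$
with $\lambda_0$ independent of $s$. In the basis $1,y,\ldots,y^n$, the matrix
of $T$ is therefore triangular with distinct diagonal entries.\hfill$\Box$

\section{Non-singularity of spectral curves}\label{nons}

Write $F=F_k$. Primes mean differentiation in $x$, and the subscript $\lambda$
means differentiation in $\lambda$. The constant vector field
$$D=\sum_{j=1}^3v_j\frac{\partial}{\partial e_j},\qquad(v_1,v_2,v_3)=(2,-1,-1),$$
is tangent to the plane $e_1+e_2+e_3=0$.

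\begin{prop}\label{key}
At a point $p=(\lambda,e)$ with distinct $e_j$, the three functions $F$,
$F_\lambda$ and $DF$ cannot all vanish.
\end{prop}

{\em Proof.} Suppose that they do. Then $n\geq1$, because $F_\lambda=-1$ for
$n=0$. Let $Q$ be the polynomial from Lemma~\ref{lemmaF}; at $p$ it satisfies
$(T-\lambda)Q=0$.
\vspace{.1in}

{\em The equations for the zeros.} At $p$, we have $Q(e_j)\neq0$. For if $Q$
began with $\gamma(x-e_j)^r$, where $r\geq1$ and $\gamma\neq0$, then the coefficient of
$(x-e_j)^{r-1}$ in $(T-\lambda)Q$ would be
$4\gamma P'(e_j)r(r-1+\rho_j)\neq0$. So the zeros $\zeta_1,\ldots,\zeta_n$ of $Q$
are regular points of the differential equation. Hence they are simple,
and they are holomorphic functions of $(\lambda,e)$ in a full
neighborhood of $p$. Putting $x=\zeta_i$ in (\ref{F}), we find that in this
neighborhood
\begin{equation}\label{stieltjes}
\Phi_i(\zeta,e):=\sum_{l\neq i}\frac{2}{\zeta_i-\zeta_l}
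+\sum_{j=1}^3\frac{\rho_j}{\zeta_i-e_j}=\frac{F}{4P(\zeta_i)Q'(\zeta_i)},
\quad1\leq i\leq n.
\end{equation}
On $F=0$ these are the equations of Stieltjes.
\vspace{.1in}

{\em Differentiation of (\ref{stieltjes}).} The matrix
$M=(\partial\Phi_i/\partial\zeta_l)$ is symmetric, since its off-diagonal
entries are $2/(\zeta_i-\zeta_l)^2$. Consider the vectors
$\alpha=\partial\zeta/\partial\lambda$ and $\beta=D\zeta$ at $p$. By our
assumption, both $\partial/\partial\lambda$ and $D$ annihilate the right-hand
side of (\ref{stieltjes}) at $p$. Thus
$$M\alpha=0,\qquad(M\beta)_i+\sum_{j=1}^3\frac{v_j\rho_j}{(\zeta_i-e_j)^2}=0.$$
Multiply the second equation by $\alpha_i$ and sum over $i$. As
$\alpha^{\mathrm t}M\beta=\beta^{\mathrm t}M\alpha=0$, the result is
\begin{equation}\label{relation}
\sum_{j=1}^3v_j\rho_jh'(e_j)=0,\quad\mbox{where}\quad
h(x)=-\sum_{i=1}^n\frac{\alpha_i}{x-\zeta_i}=\frac{Q_\lambda(x)}{Q(x)}.
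\end{equation}

{\em Differentiation of (\ref{F}).} Since $F_\lambda(p)=0$, differentiating
(\ref{F}) in $\lambda$ gives $(T-\lambda)(hQ)=Q$ at $p$. In view of
$(T-\lambda)Q=0$, this is
$$4P\,(h''Q+2h'Q')+4R\,h'Q=Q.$$
At $x=e_j$ the function $h$ is regular, $P=0$, $R=\rho_jP'(e_j)$ and $Q\neq0$.
Therefore
$$\rho_jh'(e_j)=\frac{1}{4P'(e_j)}.$$
The residues of $1/P$ add up to zero, that is $\sum_j1/P'(e_j)=0$. Consequently
$$\sum_{j=1}^3v_j\rho_jh'(e_j)
=\frac14\left(\frac{2}{P'(e_1)}-\frac1{P'(e_2)}-\frac1{P'(e_3)}\right)
=\frac{3}{4P'(e_1)}\neq0,$$
contrary to (\ref{relation}).\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem~\ref{theorem2}.} The point $e=0$ is not on $C_k$,
because $F$ contains $\lambda^{n+1}$. By Lemma~\ref{lines}, each line $e_i=e_j$
carries $n+1$ points of $C_k$, and $F_\lambda\neq0$ at these points.
At all other points of $C_k$, Proposition~\ref{key} applies.\hfill$\Box$
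\vspace{.1in}

{\bf Remark.} From (\ref{T}) on, the proof of Theorem~\ref{theorem2} used only
that the $\rho_j$ are positive and that $c$ is linear in $e$. So the theorem also
holds for polynomial solutions of Heun's equation with arbitrary
$\rho_1,\rho_2,\rho_3>0$.

\section{Euler characteristics, orbifold points and proof of
Theorem~\ref{theorem1}}\label{quotient}

Let $\Pi^\circ$ be the complement in $\Pi$ of the three lines $e_i=e_j$, and let
$C_k^\circ=C_k\cap\Pi^\circ$. The group $S_3$ acts on $\Pi$ by permuting the
$e_j$, and the map
$$\Psi:\Pi^\circ\to\Lame_m,\qquad(\lambda:e)\mapsto(\lambda,g_2,g_3),$$
is the quotient by this action. A number $t$ fixes $(\lambda,g_2,g_3)$ under
(\ref{scaling}) exactly when $t\lambda=\lambda$ and $te$ is a permutation of
$e$. So the stabilizer of $(\lambda:e)$ in $S_3$ is isomorphic to the
stabilizer of $(\lambda,g_2,g_3)$ in $\C^*$. It is non-trivial only over the two
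points
$$p_2=(0,1,0)\quad\mbox{and}\quad p_3=(0,0,1),$$
where its order is $2$ and $3$, respectively.
\vspace{.1in}

{\em Connected components.}
\vspace{.1in}

By Theorem~\ref{theorem2} and the fact quoted in the Introduction, each $C_k$
is a connected compact Riemann surface. Hence $C_k^\circ$ is connected too.
The $C_k^\circ$ are pairwise disjoint by Lemma~\ref{unique}, and their union $X$
is the $\Psi$-preimage of the set of equations having a Lam\'e function. The
Riemann surface $X/S_3$ maps onto this set by a finite holomorphic
bijection, so it is the normalization: $\L_m=X/S_3$.

The group $S_3$ permutes the curves $C_k$ as it permutes the types. So the
components of $\L_m$ correspond to the orbits of types, that is, to the possible
values of $|k|$. The table lists a representative $k$ of each orbit, its
stabilizer $G$, and the degree $d=n+1$ of $C_k$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
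$K$&$k$ for even $m$&$k$ for odd $m$&$G$&$d$\\ \hline
$I$&$(0,0,0)$&$(1,1,1)$&$S_3$&$d_m^I$\\
$II$&$(1,1,0)$&$(0,0,1)$&$\{\mathrm{id},(12)\}$&$d_m^{II}/3$
\end{tabular}
\end{center}
The condition $|k|\leq m$ removes the first row for $m=1$ and the second row for
$m=0$, and removes nothing else. This proves the assertion about components.

Fix a row and write $C=C_k$, so that $\L_m^K=C^\circ/G$. Since the curves
$C_k^\circ$ are disjoint, a point $p\in C^\circ$ has the same stabilizer in $G$ as in
$S_3$. Therefore the map $\Psi:C^\circ\to\L_m^K$ has degree $|G|$, and
\begin{equation}\label{local}
\deg_p\Psi=\nu(\Psi(p)).
\end{equation}

{\em Punctures.}
\vspace{.1in}

The punctures are the $G$-orbits in $C\backslash C^\circ$. By
Theorem~\ref{theorem2}, this set has $3d$ points, each on exactly one of
the three lines. The stabilizer in $S_3$ of such a point on $e_i=e_j$ is
$\{\mathrm{id},(ij)\}$. So for $K=I$ there are $d$ orbits of three points. For $K=II$
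there are $d$ fixed points and $d$ pairs, which makes $2d$ orbits. This is (a).
\vspace{.1in}

{\em Euler characteristics.}
\vspace{.1in}

By the genus--degree formula,
$$\chi(C^\circ)=2-(d-1)(d-2)-3d=-d^2.$$
By (\ref{local}) and the Riemann--Hurwitz formula,
$\chi(C^\circ)=|G|\,\chi^O(\L_m^K)$. Thus $\chi^O(\L_m^K)=-d^2/|G|$,
which is (b).
\vspace{.1in}

{\em The forgetful map.}
\vspace{.1in}

The ratio $a=(e_3-e_1)/(e_2-e_1)$ defines a map
$\sigma:C^\circ\to\C\backslash\{0,1\}$. It is the projection from the point
$e=0$, which is not on $C$, so it is proper of degree $d$. We have a
commutative diagram
$$\begin{CD}
C^\circ@>{\Psi}>>\L_m^K\\
@V{\sigma}VV@VV{\pi}V\\
\C\backslash\{0,1\}@>{\psi}>>\C_J
\end{CD}\qquad\qquad\psi(a)=\frac{4}{27}\,\frac{(a^2-a+1)^3}{a^2(1-a)^2}.$$
The classical map $\psi$ has degree $6$, and $\deg_a\psi=\nu(\psi(a))$.
Comparing degrees, we get $\deg\pi=6d/|G|=d_m^K$. Comparing local degrees at
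$p\in C^\circ$, and using (\ref{local}), we get for $z=\Psi(p)$
$$\nu(z)\deg_z\pi=\nu(\pi(z))\deg_p\sigma.$$
As $\pi$ sends punctures to the puncture $J=\infty$, it is an orbifold map.
This is (c).
\vspace{.1in}

{\em Orbifold points.}
\vspace{.1in}

Let $F^K$ be the product of the $F_k$ over the types of the orbit $K$. It is
symmetric in the $e_j$. So it is a polynomial in $\lambda,g_2,g_3$, homogeneous
of weight $d_m^K$ when these variables have weights $1,2,3$.
At a zero of $F^K$ with $\Delta\neq0$, exactly one of the factors $F_k$
vanishes. By Theorem~\ref{theorem2} and the chain rule, the gradient of $F^K$
with respect to $(\lambda,g_2,g_3)$ is not zero there.

\begin{lemma}\label{orbifold}
For $r\in\{2,3\}$, the point $p_r$ lies on $\L_m^K$ if and only if $r$ does not
divide $d_m^K$.
\end{lemma}

{\em Proof.} The only monomials which do not vanish at $p_r$ are the powers of
$g_r$. So a homogeneous polynomial whose weight is not a multiple of $r$ vanishes
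at $p_r$. This proves the ``if'' part.

Now let $r$ divide $d_m^K$, and suppose that $F^K(p_r)=0$. The derivatives of
$F^K$ in the two variables other than $g_r$ have weights not divisible by $r$, so
they vanish at $p_r$. The derivative in $g_r$ at $p_r$ equals
$(d_m^K/r)F^K(p_r)=0$. Thus the gradient vanishes, a contradiction.\hfill$\Box$
\vspace{.1in}

Since $3$ divides $d_m^{II}$, the point $p_3$ never lies on $\L_m^{II}$, and it
lies on $\L_m^I$ exactly when $\epsilon_0=1$. Since $d_m^I+d_m^{II}=2m+1$,
exactly one of the two degrees is odd. So $p_2$ lies on exactly one component,
and this is $\L_m^I$ exactly when $\epsilon_1=1$. This gives (d), and
Theorem~\ref{theorem1} is proved.\hfill$\Box$
\vspace{.1in}

{\bf Remark.} In \cite{EGMP} the orders of points are described by means of
the orientation-preserving isometries of the metric $|dx/(uw^2)|$, taken modulo the
elliptic involution. The two descriptions agree. Such an isometry acts by
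$x\mapsto tx$ and preserves $w$ up to a factor, so $t$ fixes $(\lambda,g_2,g_3)$.
Conversely, if $t$ fixes this triple, then $|t|=1$, and
$w(tx)^2=t^mw(x)^2$ by Lemma~\ref{unique}, so the metric is preserved.

\end{document}
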